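\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Cz}{\operatorname{Cz}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\U}{\mathcal U}

\begin{document}

\title[Infinite Lipschitz diameter]{Separable Banach spaces that contain
$\ell_1$ or have separable dual have infinite Lipschitz diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Lipschitz diameter} of a Banach space is the supremum of the
Lipschitz distances between its renormings. We prove that it is infinite
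for every separable infinite dimensional space that contains $\ell_1$,
has separable dual, or has the Radon--Nikod\'ym property. For these spaces
this is a nonlinear version of the Johnson--Odell solution of Sch\"affer's
diameter problem. When the space contains $\ell_1$, the renormings are
distinguished by a single finite dimensional space, and they stay far apart
even if one compares only their nets. This part extends to all spaces of
density $\kappa$ containing $\ell_1(\kappa)$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Lipschitz distance} between two metric spaces is
$$d_L(M,N)=\inf \Lip(f)\Lip(f^{-1}),$$
the infimum being over all bijections $f:M\to N$. A \emph{net} in a Banach
space is a uniformly separated set that comes within a bounded distance of
every point. For real Banach spaces $X$ and $Y$, let $d_N(X,Y)$ be the
infimum of $d_L(M,N)$ over all nets $M\subset X$ and $N\subset Y$, and let
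$d(X,Y)$ be the Banach--Mazur distance. Write $D_N(X)$, $D_L(X)$ and $D(X)$
for the diameters of the isomorphism class of $X$ with respect to $d_N$,
$d_L$ and $d$. Then
$$D_N(X)\le D_L(X)\le D(X).$$
Sch\"affer \cite{Sch} asked whether $D(X)=\infty$ whenever $X$ is infinite
dimensional, and Johnson and Odell \cite{JO} proved that this is so for
separable $X$. We consider the same question for the Lipschitz distance.

\begin{theorem}\label{main}
Let $X$ be a separable infinite dimensional Banach space. Then
$D_L(X)=\infty$ in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ contains an isomorphic copy of $\ell_1$.
\item[(b)] $X^*$ is separable.
\item[(c)] $X$ has the Radon--Nikod\'ym property.
\end{enumerate}
\end{theorem}

For example, (a) and (b) together cover all subspaces of spaces with an
unconditional basis \cite{BP}. We do not settle the question for every
separable space. A separable counterexample would have to fail (a), (b) and
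(c), and to satisfy the strong local condition given at the end of the
paper.

The linear theorem does not formally imply a Lipschitz one. Separable
spaces can be Lipschitz isomorphic without being isomorphic \cite{OAI}, and
Tanaka \cite{T} has shown that this can happen with $d_L(X,Y)=1$. Only
case (c) reduces to the work of Johnson and Odell. They call $X$
\emph{elastic} if, for some $K$, every space isomorphic to a subspace of
$X$ is $K$-isomorphic to a subspace of $X$, and they prove the following.

\begin{theorem}[Johnson--Odell]\label{JOthm}
Every separable infinite dimensional elastic space contains an isomorphic
copy of $c_0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Suppose that $D_L(X)<K$ and that $Y$ embeds into $X$. An equivalent norm on
a subspace extends to an equivalent norm on the whole space, so $Y$ is
isometric to a subspace of a renorming $X'$ of $X$. Take a bijection
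$f:X'\to X$ with $\Lip(f)\Lip(f^{-1})<K$. Since $X$ has the
Radon--Nikod\'ym property, $f$ has a G\^ateaux derivative at some point
\cite[Theorem~6.42]{BL}, and this derivative is a $K$-embedding. Thus $X$ is
elastic and contains $c_0$, which contradicts the Radon--Nikod\'ym property.
\end{proof}

Without differentiability two difficulties appear. The first concerns large
spaces. In the linear theory a universal space can be handled by a renorming
in which all copies of $C[0,1]$ are badly distorted \cite{LP}. This cannot
work for Lipschitz maps. By the theorems of Aharoni and James, every
separable metric space embeds, with distortion at most an absolute constant,
into every space containing $c_0$ (see \cite{BL}). We use instead an
invariant that measures how well a finite dimensional space is complemented
on average. It is studied in Section 2. In Section 3 we show that it can be
changed by an arbitrarily large factor through renorming. This gives more
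than case (a).

\begin{theorem}\label{local}
Let $X$ be a Banach space of infinite dimension and density character
$\kappa$ that contains an isomorphic copy of $\ell_1(\kappa)$. Then
$D_N(X)=\infty$.
\end{theorem}

In particular Sch\"affer's original question has a positive answer for
these spaces, separable or not. For earlier work on nonseparable subspaces
of $\ell_\infty$ see Godefroy \cite{G}. Theorem \ref{local} also implies
that \emph{every} infinite dimensional Banach space has an ultrapower $V$
with $D_N(V)=\infty$ (Corollary \ref{ultracor}).

The second difficulty is that the transfinite induction behind Theorem
\ref{JOthm} repeatedly renorms linear subspaces, and a Lipschitz isomorphism
does not supply any. In Section 4 we keep the device from \cite{JO} of
resetting the constant of a well-founded tree by a renorming, but we apply
it to trees in the dual. These are controlled by the Szlenk index $\Sz$ and
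its convex version $\Cz$, whose definitions are recalled there. Case (b)
then follows with the help of a result from \cite{LPR}.

\begin{theorem}[Lancien--Proch\'azka--Raja]\label{LPRthm}
If $X$ is a separable Banach space, then $\Cz(X)=\Sz(X)$.
\end{theorem}

\section{A trace invariant for net equivalences}

Throughout this section $E$ is a finite dimensional normed space. The
nuclear norm $\nu(A)$ of an operator $A:E\to X$ is the infimum of
$\sum\|e_i^*\|\|x_i\|$ over all finite representations
$A=\sum e_i^*\otimes x_i$. By trace duality,
$\nu(A)=\sup\{\tr(BA): B:X\to E,\ \|B\|\le1\}$.

\begin{definition}
For a Banach space $X$ let
\begin{align*}
r(E,X)&=\sup\{\tr(BA): A:E\to X,\ B:X\to E,\ \|A\|,\|B\|\le 1\}\\
&=\sup\{\nu(A): A:E\to X,\ \|A\|\le 1\}.
\end{align*}
\end{definition}

This is the largest ratio of the projective and injective norms on
$E^*\otimes X$, a quantity studied in \cite{ALPSW}. If $X$ is infinite
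dimensional, it is isomorphic to $E\oplus_\infty X_0$ for some $X_0$, and
\begin{equation}\label{large}
r(E,E\oplus_\infty X_0)\ge\dim E .
\end{equation}

We show that $r(E,\cdot)$ respects the distance $d_N$. Smoothing and
ultrapowers are the usual tools for such statements; see \cite{HM} and
\cite[Chapters 7 and 10]{BL}. The trace is useful here because its average
over a cube depends only on boundary values.

\begin{lemma}\label{smoothing}
Let $\phi:E\to Y$ and $\psi:Y\to E$ be Lipschitz maps such that
$T=\psi\circ\phi$ is linear. Then
$$\tr T\le \Lip(\phi)\Lip(\psi)\,r(E,Y).$$
\end{lemma}

\begin{proof}
Identify $E$ with $\mathbb R^m$ as a vector space and put $I=[0,1]^m$. By
the divergence theorem there is a constant $c$, depending only on $E$, such
that every $C^1$ map $u:I\to E$ satisfies
\begin{equation}\label{divergence}
\Big|\int_I\tr Du(x)\,dx-\tr T\Big|\le c\sup_{x\in I}\|u(x)-Tx\|.
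\end{equation}

Fix $\eta>0$. Convolve $\phi$ with a smooth bump function and approximate
the result in $C^1(I;Y)$ by a Bernstein polynomial. This gives a smooth map
$\phi_0$, with values in a finite dimensional subspace $F_0$ of $Y$, such
that on $I$
$$\|\phi_0-\phi\|\le\eta\quad\text{and}\quad
\|D\phi_0\|\le\Lip(\phi)+\eta.$$

Let $F$ be any finite dimensional subspace of $Y$ containing $F_0$.
Convolution in $F$ gives a smooth map $\psi_F:F\to E$ with
$\Lip(\psi_F)\le\Lip(\psi)$ and $\|\psi_F-\psi\|\le\eta$ on $F$. Then
$\psi_F\circ\phi_0$ is within $(1+\Lip(\psi))\eta$ of $T$ on $I$. By
\eqref{divergence} there is $x_F\in I$ such that the operators
$A_F=D\phi_0(x_F):E\to F_0$ and $B_F=D\psi_F(\phi_0(x_F)):F\to E$ satisfy
$$\tr(B_FA_F)\ge\tr T-c(1+\Lip(\psi))\eta .$$

Take limits along an ultrafilter refining the order filter on the set of
all such $F$. The operators $A_F$ converge in norm to some $A:E\to F_0$,
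and the $B_F$ converge pointwise to some $B:Y\to E$. We have
$\|A\|\le\Lip(\phi)+\eta$ and $\|B\|\le\Lip(\psi)$. Since $F_0$ is finite
dimensional and does not depend on $F$, the last inequality holds for
$\tr(BA)$ as well. Let $\eta\to0$.
\end{proof}

\begin{lemma}\label{ultra}
If $\U$ is a free ultrafilter on $\mathbb N$, then $r(E,X_\U)=r(E,X)$.
\end{lemma}

\begin{proof}
Every $B:X\to E$ extends to $X_\U$ with the same norm by
$(x_k)\mapsto\lim_\U Bx_k$. Hence $r(E,X)\le r(E,X_\U)$.

For the converse fix $\theta>1$. Choose unit vectors
$e_1^*,\dots,e_p^*\in E^*$ whose absolutely convex hull contains
$\theta^{-1}B_{E^*}$. An operator $A:E\to X_\U$ of norm at most one is
induced by operators $A_k:E\to X$ of norm at most one, because $E$ is finite
dimensional. Expand the functionals in a nearly optimal nuclear
representation of $A_k$ in terms of the $e_i^*$. We get
$$A_k=\sum_{i=1}^p e_i^*\otimes x_{i,k},\qquad
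\sum_{i=1}^p\|x_{i,k}\|\le\theta\big(r(E,X)+1/k\big).$$
Passing to the ultrapower gives $\nu(A)\le\theta\, r(E,X)$.
\end{proof}

\begin{proposition}\label{invariance}
For all Banach spaces $X$ and $Y$ with $d_N(X,Y)<\infty$,
$$r(E,X)\le d_N(X,Y)\,r(E,Y).$$
\end{proposition}

\begin{proof}
Let $f:M\to N$ be a Lipschitz isomorphism between nets of $X$ and $Y$.
Given $(x_k)\in X_\U$, choose $m_k\in M$ with
$\sup_k\|m_k-kx_k\|<\infty$ and put $g((x_k))=(f(m_k)/k)$. This is a well
defined map $g:X_\U\to Y_\U$ with $\Lip(g)\le\Lip(f)$. The same
construction applied to $f^{-1}$ gives its inverse.

Let $A:E\to X_\U$ and $B:X_\U\to E$ have norm at most one. Lemma
\ref{smoothing}, with $\phi=g\circ A$ and $\psi=B\circ g^{-1}$, yields
$$\tr(BA)\le\Lip(f)\Lip(f^{-1})\,r(E,Y_\U).$$
Now use Lemma \ref{ultra}.
\end{proof}

\section{Renormings of spaces containing $\ell_1$}

By James's distortion argument, a space that contains $\ell_\infty^n$'s
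uniformly contains almost isometric copies of them in every equivalent
norm, and these copies are well complemented. So $E=\ell_\infty^n$ is of no
use to us, and by duality neither is $E=\ell_1^n$. We mix the two. Let
$E_n=\ell_\infty^n(\ell_1^n)$ be the $n^2$-dimensional space of matrices
with norm
$$\|(a_{ij})\|=\max_{i\le n}\sum_{j\le n}|a_{ij}|.$$

For a Banach space $V$ let $c_n(V)$ be the least constant such that
$$\sum_{i=1}^n\|v_i\|\le c_n(V)\max_{\pm}\Big\|\sum_{i=1}^n\pm v_i\Big\|
\qquad(v_1,\dots,v_n\in V).$$
If $V$ has finite cotype, then $c_n(V)=o(n)$. If $V$ is a subspace of an
$L_1$-space, its cotype $2$ constant is at most $\sqrt2$, and so
$c_n(V)\le\sqrt{2n}$.

\begin{lemma}\label{cotype}
$r(E_n,V)\le n\min\{c_n(V),c_n(V^*)\}$.
\end{lemma}

\begin{proof}
Let $(e_{ij})$ be the unit vector basis of $E_n$, with biorthogonal
functionals $(e_{ij}^*)$. For contractions $A:E_n\to V$ and $B:V\to E_n$,
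$$\tr(BA)=\sum_{i,j}\langle B^*e_{ij}^*,Ae_{ij}\rangle\le
\min\Big\{\sum_{i,j}\|Ae_{ij}\|,\ \sum_{i,j}\|B^*e_{ij}^*\|\Big\}.$$
For each $j$ we have $\|\sum_i\pm e_{ij}\|=1$, and hence
$\sum_i\|Ae_{ij}\|\le c_n(V)$. For each $i$ we have
$\|\sum_j\pm e_{ij}^*\|=1$, and hence $\sum_j\|B^*e_{ij}^*\|\le c_n(V^*)$.
\end{proof}

The next lemma says that, up to renorming, $r(E,\cdot)$ is subadditive over
short exact sequences. Norms of this kind, which pull a subspace and the
corresponding quotient apart, are familiar from the study of the gap between
Banach spaces; see \cite{KO}.

\begin{lemma}\label{threespace}
Let $Y$ be a closed subspace of $X$ and $q:X\to X/Y$ the quotient map. For
$0<\epsilon\le1$ let $X_\epsilon$ be $X$ with the equivalent norm
$$|x|=\max\{\|qx\|,\epsilon\|x\|\}.$$
Then for every finite dimensional $E$,
$$r(E,X_\epsilon)\le r(E,X/Y)+\big(1+\epsilon\, r(E,X/Y)\big)\,r(E,Y).$$
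\end{lemma}

\begin{proof}
Let $A:E\to X_\epsilon$ have norm at most one and let $a>r(E,X/Y)$. Since
$\|qA\|\le1$, we can write
$$qA=\sum e_i^*\otimes qx_i\quad\text{with}\quad
\sum\|e_i^*\|\|x_i\|\le a.$$
Put $A_1=\sum e_i^*\otimes x_i$. Because $|\cdot|\le\|\cdot\|$, the nuclear
norm of $A_1$ as an operator into $X_\epsilon$ is at most $a$.

The operator $A_2=A-A_1$ takes values in $Y$, where
$|\cdot|=\epsilon\|\cdot\|$. For $e\in B_E$,
$$|A_2e|\le\epsilon\|Ae\|+\epsilon\|A_1e\|\le1+\epsilon a.$$
As $(Y,|\cdot|)$ is isometric to $Y$, the nuclear norm of $A_2$ as an
operator into $X_\epsilon$ is at most $(1+\epsilon a)\,r(E,Y)$. Add the two
estimates and let $a$ decrease to $r(E,X/Y)$.
\end{proof}

It remains to cut $X$ into two pieces to which Lemma \ref{cotype} applies.

\begin{proposition}\label{splitting}
Let $X$ have infinite dimension and density character $\kappa$, and suppose
that $X$ has a subspace $L$ isometric to $\ell_1(\kappa)$. Then $X$ has a
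closed subspace $Y$ such that
\begin{enumerate}
\item $Y$ is $3$-isomorphic to a subspace of $\ell_1(\kappa)$,
\item $(X/Y)^*$ is $2$-isomorphic to a subspace of an $L_1$-space.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard $X$ as a subspace of $Z=C(B_{X^*},w^*)$. By the Stone--Weierstrass
theorem $Z$ has density character $\kappa$. So there is an operator
$Q:L\to Z$ that maps the open unit ball onto the open unit ball. Let
$$Y=\{w-\tfrac12Qw:\ w\in L,\ Qw\in X\}\subset X.$$
For $w$ in the closed subspace $Q^{-1}(X)$ of $L$,
$$\tfrac12\|w\|\le\|w-\tfrac12Qw\|\le\tfrac32\|w\|.$$
Thus $Y$ is closed and (1) holds.

Let $q:X\to X/Y$ be the quotient map. Since $\ker Q\subset Y$, there is an
operator $S:Z\to X/Y$ with $SQ=q|_L$, and $\|S\|\le1$. Given $x\in X$,
choose $w\in L$ with $Qw=x$. Then $w-\frac12x\in Y$, and therefore
$$Sx=qw=\tfrac12qx.$$
It follows that $\frac12\|y^*\|\le\|S^*y^*\|\le\|y^*\|$ for all
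$y^*\in(X/Y)^*$. Since $Z^*$ is an $L_1$-space, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
After a first renorming we may assume that $X$ contains $\ell_1(\kappa)$
isometrically. Let $Y$ be given by Proposition \ref{splitting} and fix $n$.
By Lemma \ref{cotype},
$$r(E_n,Y)\le3\sqrt2\,n^{3/2}\quad\text{and}\quad
r(E_n,X/Y)\le2\sqrt2\,n^{3/2}.$$
Since $5\sqrt2<8$, Lemma \ref{threespace} gives
$r(E_n,X_\epsilon)\le8n^{3/2}$ for all small $\epsilon$. By \eqref{large},
$X$ also has a renorming $X'$ with $r(E_n,X')\ge n^2$. Proposition
\ref{invariance} now shows that
\[d_N(X',X_\epsilon)\ge\sqrt n/8.\qedhere\]
\end{proof}

\begin{corollary}\label{ultracor}
Let $X$ be an infinite dimensional Banach space.
\begin{enumerate}
\item If $X$ or $X^*$ has finite cotype, then $D_N(X)=\infty$.
\item If $X$ is separable and elastic, then $D_N(X)=\infty$.
\item Some ultrapower $V$ of $X$ satisfies $D_N(V)=\infty$.
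\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), $r(E_n,X)=o(n^2)$ by Lemma \ref{cotype}, and we conclude by
\eqref{large} and Proposition \ref{invariance}. Alspach and Sar\i{}
\cite{AS} proved that a separable infinite dimensional elastic space
contains $C[0,1]$, so (2) follows from Theorem \ref{local}.

For (3), note that finite cotype passes to ultrapowers. By (1) and the
Maurey--Pisier theorem \cite{MP} we may therefore assume that every finite
dimensional space $2$-embeds into $X$. Let $\kappa$ be the density character
of $X$. Let $J$ be the set of finite subsets of $\kappa$, and $\U$ an
ultrafilter on $J$ refining the order filter. For each $j\in J$ choose
vectors $(x^j_a)_{a\subset j}$ in $B_X$ with
$\|\sum_a t_ax^j_a\|\ge\frac12\sum_a|t_a|$ for all scalars $(t_a)$. For
$S\subset\kappa$ put
$$x_S=(x^j_{S\cap j})_{j\in J}\in V=X_\U.$$
Finitely many distinct sets $S$ have distinct intersections with all large
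$j$. Hence $(x_S)$ is equivalent to the unit vector basis of
$\ell_1(2^\kappa)$. Since $|V|\le|X|^\kappa=2^\kappa$, Theorem \ref{local}
applies to $V$.
\end{proof}

\section{The Szlenk index at a fixed scale}

Let $C\subset X^*$ be weak$^*$ compact and $\epsilon>0$. Let
$s_\epsilon(C)$ be the set of points of $C$ all of whose relative weak$^*$
neighborhoods have diameter greater than $\epsilon$. Let $k_\epsilon(C)$ be
the weak$^*$ closed convex hull of $s_\epsilon(C)$. Iterate these operations
transfinitely, taking intersections at limit ordinals. Then
$\Sz(X,\epsilon)$ is the least $\alpha$ with
$s_\epsilon^\alpha(B_{X^*})=\emptyset$, and $\Cz(X,\epsilon)$ is the least
$\alpha$ with $k_\epsilon^\alpha(B_{X^*})=\emptyset$. The indices $\Sz(X)$
and $\Cz(X)$ are the respective suprema over $\epsilon>0$. Note that for
separable $X$, every $x^*\in s_\epsilon(C)$ is the weak$^*$ limit of a
sequence $(x_n^*)$ in $C$ with $\|x_n^*-x^*\|>\epsilon/2$.

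If $X$ is infinite dimensional and $X^*$ is separable, then $\Sz(X)$ is a
countable limit ordinal (see \cite{L}). By compactness $\Cz(X,\epsilon)$ is
a successor ordinal. So Theorem \ref{LPRthm} gives
\begin{equation}\label{strict}
\Cz(X,\epsilon)<\Sz(X)\qquad\text{for every }\epsilon>0.
\end{equation}

We first show that every ordinal below $\Sz(X)$ can be reached at the fixed
scale $1/3$ after a renorming. The selection of almost biorthogonal vectors
is of the kind used by Stegall \cite{St}.

\begin{lemma}\label{reset}
Suppose that $X^*$ is separable and $0<\alpha<\Sz(X)$. Then $X$ has a
renorming $X'$ with $\Sz(X',1/3)>\alpha$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ with $s_\epsilon^\alpha(B_{X^*})\ne\emptyset$. Take a
tree $\mathcal T$ of finite sequences of integers, with ordinals
$(\alpha_t)_{t\in\mathcal T}$, as follows. At the root,
$\alpha_\emptyset=\alpha$. A node with $\alpha_t=0$ is terminal. Any other
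node $t$ has immediate successors $(t,n)$, $n\in\mathbb N$, and the sequence
$(\alpha_{(t,n)}+1)_n$ is nondecreasing with supremum $\alpha_t$. Enumerate
$\mathcal T$ as $t_0=\emptyset,t_1,t_2,\dots$ so that the immediate
predecessor $t_k^-$ of $t_k$ comes before $t_k$. Let $(z_k)$ be dense in
$X$.

We choose $f_{t_k}\in s_\epsilon^{\alpha_{t_k}}(B_{X^*})$ for $k\ge0$ and
$x_k\in X$ for $k\ge1$ such that, with $g_k=f_{t_k}-f_{t_k^-}$,
\begin{enumerate}
\item $\|x_k\|\le5/\epsilon$ and $g_k(x_k)=1$,
\item $f_{t_i}(x_k)=0$ for $i<k$,
\item $|g_k(x)|\le2^{-k}$ for $x\in\{x_1,\dots,x_{k-1},z_1,\dots,z_k\}$.
\end{enumerate}
Start with any $f_\emptyset\in s_\epsilon^\alpha(B_{X^*})$. At step $k$ we
have $\alpha_{t_k^-}\ge\alpha_{t_k}+1$. So there is a weak$^*$ null sequence
$(u_n^*)$ with $\|u_n^*\|>\epsilon/2$ and
$f_{t_k^-}+u_n^*\in s_\epsilon^{\alpha_{t_k}}(B_{X^*})$. Let $G$ be the span
of $\{f_{t_i}:i<k\}$. After passing to a subsequence, the points of $G$
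nearest to $u_n^*$ converge to some $g$, and
$\rho=\lim\dist(u_n^*,G)=\lim\|u_n^*-g\|$ exists. By weak$^*$ lower
semicontinuity $\|g\|\le\rho$, and so $\epsilon/2\le2\rho$. Hence for large
$n$ the functional $g_k=u_n^*$ satisfies (3) and
$\dist(g_k,G)>\epsilon/5$. This distance is the norm of the restriction of
$g_k$ to the common kernel of $G$, so there is $x_k$ satisfying (1) and (2).

Let $X'$ be $X$ with the equivalent norm
$$|x|=\max\Big\{\frac\epsilon5\|x\|,\ \sup_{t\in\mathcal T}|f_t(x)|\Big\}.$$
Every $f_t$ lies in the dual unit ball $B'$. Each $f_t$ is the sum of
$f_\emptyset$ and finitely many distinct $g_i$, so (1)--(3) give
$|f_t(x_k)|\le2$. Thus $|x_k|\le2$, and the dual norm of $g_k$ is at least
$1/2$. By (3), $f_{(t,n)}\to f_t$ weak$^*$ for every nonterminal $t$.

We claim that $f_t\in s_{1/3}^{\alpha_t}(B')$, where diameters are taken in
the new dual norm. Use induction on $\alpha_t$. If $\beta<\alpha_t$, then
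$\alpha_{(t,n)}\ge\beta$ for large $n$, and so
$f_{(t,n)}\in s_{1/3}^\beta(B')$. This set is weak$^*$ closed, and the
$f_{(t,n)}$ are at distance at least $1/2$ from their limit $f_t$. Hence
$f_t\in s_{1/3}^{\beta+1}(B')$, which proves the claim. The lemma is the
case $t=\emptyset$.
\end{proof}

Next we compare the indices of Lipschitz isomorphic spaces. Godefroy, Kalton
and Lancien \cite{GKL} obtained comparisons of this kind for finite indices,
even under uniform homeomorphisms. Dutrieux \cite{D} bounded $\Sz(Y)$ by a
universal function of $\Sz(X)$. We need an estimate that holds for all
ordinals and keeps track of the scale, so we give a direct argument.

\begin{proposition}\label{transfer}
Let $X^*$ be separable and let $f:X\to Y$ be a bijection with
$\Lip(f)\Lip(f^{-1})\le K$. Then for every $\epsilon>0$,
$$\Sz(Y,\epsilon)\le\Cz\Big(X,\frac{\epsilon}{6K}\Big).$$
\end{proposition}

\begin{proof}
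We may assume that $\Lip(f)\le1$ and $\Lip(f^{-1})\le K$. Put
$\delta=\epsilon/(6K)$ and $C_\alpha=k_\delta^\alpha(B_{X^*})$. For a
nonempty weak$^*$ compact convex set $C\subset X^*$ let
$\sigma_C(v)=\max_{c\in C}c(v)$. Say that $C$ \emph{controls} a function
$h:X\to\mathbb R$ if $C\neq\emptyset$ and
$$h(z+v)-h(z)\le\sigma_C(v)\qquad(z,v\in X).$$
It suffices to prove the following by induction on $\alpha$:
$$\text{if }y^*\in s_\epsilon^\alpha(B_{Y^*}),\text{ then }C_\alpha
\text{ controls }y^*\circ f.$$
This is clear for $\alpha=0$. At a limit ordinal it follows from
compactness, which shows that $C_\alpha\ne\emptyset$ and
$\sigma_{C_\alpha}=\inf_{\beta<\alpha}\sigma_{C_\beta}$.

Assume that it holds for $\alpha$, write $C=C_\alpha$, and let
$y^*\in s_\epsilon^{\alpha+1}(B_{Y^*})$. Choose
$y_n^*\in s_\epsilon^\alpha(B_{Y^*})$ converging weak$^*$ to $y^*$ with
$\|y_n^*-y^*\|>\epsilon/2$. Then $C$ controls $h=y^*\circ f$ and each
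$h_n=y_n^*\circ f$. Let $x$ be a point at which $h$ has a G\^ateaux
derivative $x^*$. Then $x^*\le\sigma_C$, so $x^*\in C$. We claim that
$x^*\in s_\delta(C)$.

Suppose not. Then there are a finite dimensional subspace $F\subset X$ and
$\eta>0$ such that $\|c-x^*\|\le\delta$ whenever $c\in C$ and
$\|(c-x^*)|_F\|<\eta$. With $M=2/\eta$ we get
$$\|c-x^*\|\le\delta+M\|(c-x^*)|_F\|\qquad(c\in C).$$
So for each $u\in B_X$,
$$\max_{c\in C}\ \min_{v\in MB_F}(c-x^*)(u+v)\le\delta.$$
By the minimax theorem there is $v(u)\in MB_F$ such that
\begin{equation}\label{minimax}
\sigma_C(u+v(u))\le x^*(u+v(u))+\delta.
\end{equation}

Since $h$ is Lipschitz and $F$ is finite dimensional, we can fix $t>0$ with
$$|h(x+tv)-h(x)-tx^*(v)|\le\delta t/4\qquad(v\in MB_F).$$
The functions $h_n$ are $1$-Lipschitz and converge pointwise to $h$. So we
can fix $n$ such that $|h_n-h|\le\delta t/4$ on the compact set $x+tMB_F$.
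Now let $u\in B_X$ be arbitrary and put $v=v(u)$, $v'=v(-u)$. Since $C$
controls $h_n$ and $h$, inequality \eqref{minimax} gives
\begin{align*}
h_n(x+tu)&\le h_n(x-tv)+tx^*(u+v)+\delta t\\
&\le h(x)+tx^*(u)+\tfrac32\delta t,\\
h(x+tu)&\ge h(x+tv')-tx^*(v'-u)-\delta t\\
&\ge h(x)+tx^*(u)-\tfrac54\delta t.
\end{align*}
Subtracting, and using $|h_n(x)-h(x)|\le\delta t/4$, we obtain
$$(y_n^*-y^*)\big(f(x+tu)-f(x)\big)\le3\delta t\qquad(u\in B_X).$$
But $f(x+tB_X)$ contains $f(x)+(t/K)B_Y$. Hence
$\|y_n^*-y^*\|\le3K\delta=\epsilon/2$. This contradiction proves the claim.

Thus all G\^ateaux derivatives of $h$ lie in $C_{\alpha+1}$. A Lipschitz
function on a separable Banach space is G\^ateaux differentiable outside a
Borel set that is null for every nondegenerate Gaussian measure
\cite[Chapter~6]{BL}. In particular $C_{\alpha+1}\ne\emptyset$. Fix
$v\in X$. By Fubini's theorem there is a dense set of $z\in X$ such that $h$
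is G\^ateaux differentiable at $z+sv$ for almost every $s\in[0,1]$. For such
$z$, integration in $s$ gives $h(z+v)-h(z)\le\sigma_{C_{\alpha+1}}(v)$. By
continuity this holds for all $z$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Case (a) is contained in Theorem \ref{local}, and case (c) was proved in the
introduction. Suppose that $X^*$ is separable and let $K\ge1$. By
\eqref{strict}, the ordinal $\alpha=\Cz(X,1/(18K))$ is less than $\Sz(X)$.
Lemma \ref{reset} provides a renorming $X'$ with $\Sz(X',1/3)>\alpha$. By
Proposition \ref{transfer} there is no bijection $f:X\to X'$ with
$\Lip(f)\Lip(f^{-1})\le K$. Since $K$ is arbitrary, $D_L(X)=\infty$.
\end{proof}

Finally, suppose that $X$ is separable and infinite dimensional with
$D_L(X)=K<\infty$. By Theorem \ref{main}, $X$ contains no copy of $\ell_1$,
has nonseparable dual and fails the Radon--Nikod\'ym property. By
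\eqref{large} and Proposition \ref{invariance}, it also satisfies
$r(E,X')\ge K^{-1}\dim E$ for every finite dimensional $E$ and every
renorming $X'$. We do not know whether any separable space has all of these
properties.

\end{document}
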